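\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\Norm{{\mathrm{Norm}}}
\def\Cay{{\mathrm{Cay}}}
\def\ord{{\mathrm{ord}}}

\title{Strongly Regular Cayley Graphs and Relative Gauss Sums\\
without Stickelberger's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short elementary proof of Momihara's theorem on the
rationality of relative Gauss sums, and of his constructions of strongly
regular Cayley graphs and skew Hadamard difference sets. The relative Gauss
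sum is obtained by computing one sum over polynomials in two ways. Both
constructions then follow from a single statement about eigenvalues, under
weaker hypotheses and together with their converses.
\end{abstract}

\section{Introduction}
Background on strongly regular graphs (srgs) and on difference sets can be
found in \cite{BH,Ma}. Let $q$ be a power of a prime $p$ and let
$D\subseteq\F_q^\ast$. If $-D=D$, the {\it Cayley graph} $\Cay(\F_q,D)$ joins
$x,y\in\F_q$ when $x-y\in D$. We call $D$ a {\it Paley type partial difference
set} if this graph is an srg with parameters
$(q,\frac{q-1}{2},\frac{q-5}{4},\frac{q-1}{4})$. A difference set $D$ in
$(\F_q,+)$ is {\it skew Hadamard} if $D$ and $-D$ partition $\F_q^\ast$.

For $k\mid q-1$ and a primitive element $\gamma$ of $\F_q$, the {\it cyclotomic
classes} of order $k$ are the sets $C_i^{(k,q)}=\gamma^i\langle\gamma^k\rangle$,
$i\in\Z/k\Z$. When a field and a subfield occur together, the primitive element
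of the subfield is always the norm of that of the larger field, as in the
proofs of \cite{M}. We say that $p$ is {\it semi-primitive} modulo $m$ if some
power of $p$ is congruent to $-1$ modulo $m$. The moduli $1$ and $2$ are allowed.

Schmidt and White \cite{SW} listed eleven sporadic srgs of the form
$\Cay(\F_q,C_0^{(k,q)})$. Eight of them were extended to infinite families in
\cite{FX,FMX,GXY} by evaluating Gauss sums of index $2$ and $4$. Momihara
\cite{M} removed the restriction on the index. His tool was the {\it relative
Gauss sum}
\[
\vartheta(\chi)=\frac{G_{\F_{q^r}}(\chi)}{q^{(r-1)/2}\,G_{\F_q}(\chi)},
\]
where $\chi$ is a multiplicative character of $\F_{q^r}$ and $G_K(\chi)$ is the
Gauss sum of its restriction to a subfield $K$. His main results are as follows.

\begin{theorem}\label{thm:M}
{\rm (\cite[Theorems 2.10, 3.3 and 3.5]{M})}
\begin{itemize}
\item[(i)] Let $\gcd(k,p(p-1))=1$, let $r$ be a prime divisor of $k$ with
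$\ord_{rk}(p)=r\cdot\ord_k(p)$, and put $q=p^{\ord_k(p)}$. Then
$\vartheta(\chi)=1$ for every character $\chi$ of order $rk$ of $\F_{q^r}^\ast$.
\end{itemize}
In {\rm (ii)} and {\rm (iii)}, the $p_j$ are distinct primes not dividing
$p(p-1)$, the group $\langle p\rangle$ is assumed to have the same index in
$(\Z/h\Z)^\ast$ and $(\Z/k\Z)^\ast$, and $q_1=p^{\ord_h(p)}$, $q=p^{\ord_k(p)}$.
\begin{itemize}
\item[(ii)] Let $h=p_1\cdots p_\ell$ and $k=p_1^{e_1}\cdots p_\ell^{e_\ell}$ with
all $e_j\ge1$. Suppose that $p$ is semi-primitive modulo $h/p_j$ whenever
$e_j>1$. If $\Cay(\F_{q_1},C_0^{(h,q_1)})$ is an srg, then so is $\Cay(\F_q,D)$,
where
\[
D=\bigcup_{i_1=0}^{p_1^{e_1-1}-1}\cdots\bigcup_{i_\ell=0}^{p_\ell^{e_\ell-1}-1}
C^{(k,q)}_{i_1k/p_1^{e_1}+\cdots+i_\ell k/p_\ell^{e_\ell}}.
\]
\item[(iii)] Let $h=2p_1$ and $k=2p_1^{e_1}$. Let $H\subseteq\Z/h\Z$ satisfy
$\sum_{i\in H}\zeta_{p_1}^i=0$, where $\zeta_{p_1}$ is a complex primitive
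$p_1$th root of unity. If $\bigcup_{i\in H}C_i^{(h,q_1)}$ is a skew Hadamard
difference set or a Paley type partial difference set, then so is
\[
\bigcup_{j=0}^{p_1^{e_1-1}-1}\bigcup_{i\in H}C^{(k,q)}_{2j+ik/h}.
\]
\end{itemize}
\end{theorem}

A further standing assumption on the index of $\langle p\rangle$ is made in
\cite{M}. We have left it out of Theorem~\ref{thm:M} because our proof does not
need it.

The proof of (i) in \cite{M} factors both Gauss sums into prime ideals by
Stickelberger's theorem, deduces that $\vartheta(\chi)$ is a root of unity,
bounds its order by Galois theory, and fixes its sign by a congruence. Parts
(ii) and (iii) also use the two Davenport--Hasse formulas and the values of
quadratic and semi-primitive Gauss sums. Wu \cite{Wu} treated the case $\ell=1$
of (ii), with its converse, by another method, which also rests on
Stickelberger's theorem.

In this paper, we compute $\vartheta(\chi)$ directly, using only unique
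factorization in $\F_q[X]$ and orthogonality of characters
(Theorem~\ref{thm:key}). We then prove one theorem which contains both (ii) and
(iii) (Theorem~\ref{thm:main}). This proof of Theorem~\ref{thm:M} uses no prime
ideals, neither Davenport--Hasse formula, and no known value of a Gauss sum.
The identity in Theorem~\ref{thm:key} is not new: it goes back to the work of
Dwork and Langlands on local constants. Its history, and the sources of the
ideas used here, are given in Section~\ref{sec:final}.

\section{Rationality of relative Gauss sums}
\subsection{Preliminaries}
Let $\psi_K$ be the canonical additive character of a finite field $K$ of
characteristic $p$, and put $G_K(\chi)=\sum_{x\in K^\ast}\chi(x)\psi_K(x)$. We
need only the following textbook facts \cite[Chapter 5]{LN}. For $\chi\ne1$,
\begin{equation}\label{eq:basic}
G_K(\chi^p)=G_K(\chi),\qquad |G_K(\chi)|^2=|K|,\qquad
G_K(\chi)G_K(\overline\chi)=\chi(-1)|K|.
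\end{equation}

Throughout this section, $r=2s+1$ is an odd prime dividing $q-1$, and
\[
F=\F_q,\qquad E=\F_{q^r},\qquad N=\frac{q^r-1}{q-1}.
\]
We fix a primitive element $\omega$ of $E$ and put
$\gamma=\omega^N=\Norm_{E/F}(\omega)$. Summing the congruences
$q^j\equiv1+j(q-1)\pmod{(q-1)^2}$ over $0\le j<r$ gives
\begin{equation}\label{eq:N}
N\equiv r\pmod{r(q-1)}.
\end{equation}
We say that a character $\chi$ of $E^\ast$ {\it descends} (to $F$) if
\begin{equation}\label{eq:desc}
\sum_{x\in E^\ast}\chi(x)\psi_E(x)=q^s\sum_{x\in F^\ast}\chi(x)\psi_E(x).
\end{equation}
Since $\psi_E(x)=\psi_F(rx)$ for $x\in F$, this says that
$G_E(\chi)=q^s\,\overline\chi(r)G_F(\chi)$, that is,
$\vartheta(\chi)=\overline\chi(r)$.

\subsection{Relative Gauss sums}
\begin{theorem}\label{thm:key}
If $\chi^{q-1}$ has order $r$, then $\chi$ descends.
\end{theorem}
\begin{proof}
Write each $g\in F[X]$ with $g(0)=1$ as $g=\prod_i(1-x_iX)$, with nonzero $x_i$
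in an algebraic closure of $F$, and put
\[
P(g)=\sum_i x_i^r\in F,\qquad w(g)=\chi\Big(\prod_i x_i\Big)\psi_F(P(g)).
\]
Then $w(g_1g_2)=w(g_1)w(g_2)$. Let $A$ be the sum of $w(g)$ over all such $g$ of
degree $r$. We show that $A$ equals each side of (\ref{eq:desc}).

\smallskip
{\it The left side.} For $m\ge1$, put
\[
S_m=\sum_{x\in\F_{q^m}^\ast}\chi(\Norm_{q^m/q}(x))\,\psi_F(\Tr_{q^m/q}(x^r)).
\]
Let $\pi$ run over the irreducible polynomials with $\pi(0)=1$. The elements of
$\F_{q^m}^\ast$ are the reciprocal roots of those $\pi$ whose degree $d$ divides
$m$, and each such $\pi$ contributes $d\,w(\pi)^{m/d}$ to $S_m$. Hence unique
factorization gives the identity of formal power series
\begin{equation}\label{eq:euler}
\sum_g w(g)T^{\deg g}=\prod_\pi\frac1{1-w(\pi)T^{\deg\pi}}
=\exp\Big(\sum_{m\ge1}S_m\frac{T^m}{m}\Big).
\end{equation}
Put $\rho=\chi^{q-1}$. By (\ref{eq:N}), we have $\chi(x^N)=\chi(x^r)$ for all
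$x\in E^\ast$. In particular, the $r$th root of unity
$\zeta=\gamma^{(q-1)/r}\in F$ satisfies $\chi(\zeta)=\rho(\omega)$, which has
order $r$. The substitution $x\mapsto\zeta x$ gives $S_m=\chi(\zeta)^mS_m$, so
$S_1=\cdots=S_{r-1}=0$. Thus $A=S_r/r$ by (\ref{eq:euler}). An element
$y\in E^\ast$ has exactly $\sum_{j=0}^{r-1}\rho^j(y)$ $r$th roots in $E$, and
$\chi\rho^j=\chi^{q^j}$ because $q\equiv1\pmod r$. Therefore
\[
A=\frac1r\sum_{x\in E^\ast}\chi(x^r)\psi_E(x^r)
=\frac1r\sum_{j=0}^{r-1}G_E(\chi^{q^j})=G_E(\chi).
\]

{\it The right side.} Split a polynomial $g$ of degree $r$ into its lower and
upper halves:
\[
g=u+v,\qquad u=1+a_1X+\cdots+a_sX^s,\qquad v=a_{s+1}X^{s+1}+\cdots+a_rX^r.
\]
Here $\prod_ix_i=-a_r\ne0$, and $P(g)$ is the coefficient of $X^{r-1}$ in
$-g'/g=\sum_ix_i/(1-x_iX)$. Since $g=u(1+v/u)$ and $X^r$ divides $(v/u)(v/u)'$
in $F[[X]]$, we have
\[
g'/g\equiv u'/u+(v/u)'\pmod{X^r}.
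\]
Writing $1/u=1+b_1X+b_2X^2+\cdots$, we obtain
\[
P(g)=P(u)-r\,(a_r+b_1a_{r-1}+\cdots+b_sa_{s+1}).
\]
Fix $u$ and $a_r$, and sum $w(g)$ over $(a_{s+1},\ldots,a_{r-1})\in F^s$. As
$r\ne0$ in $F$, the sum vanishes unless $b_1=\cdots=b_s=0$. This condition means
$u\equiv1\pmod{X^{s+1}}$, that is, $u=1$. Hence
\[
A=q^s\sum_{a_r\in F^\ast}\chi(-a_r)\psi_F(-ra_r)
=q^s\sum_{x\in F^\ast}\chi(x)\psi_E(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}\,(i)]
The integer $k$ is odd and divides $q-1$, while $rk$ does not divide $q-1$.
So $\chi^{q-1}$ has order $r$, and $\vartheta(\chi)=\overline\chi(r)$. Since
$r\in\F_p^\ast$, the order of $\chi(r)$ divides $\gcd(rk,p-1)=1$.
\end{proof}

\begin{remark}
In \cite{M}, part (i) is phrased for a pair of Teichm\"uller characters
$\chi_{P'}$ and $\chi_P$, which reduce to $x\mapsto x^{(q^r-1)/(rk)}$ and
$x\mapsto x^{(q-1)/k}$. By (\ref{eq:N}), for every divisor $k$ of $q-1$ we have
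$rk\mid q^r-1$ and
\begin{equation}\label{eq:quot}
\frac{q^r-1}{rk}\equiv\frac{q-1}{k}\pmod{q-1}.
\end{equation}
So $\chi_P$ is the restriction of $\chi_{P'}$, and our formulation contains that
of \cite{M}.
\end{remark}

For the constructions, we also need certain characters of order prime to $r$.

\begin{lemma}\label{le:pure}
Let $\chi$ be a character of $E^\ast$ of order $d>1$, where $d\mid q-1$ and
$r\nmid d$. If $\vartheta(\chi)$ is a root of unity, then $\chi$ descends. This
is the case if $p$ is semi-primitive modulo $d$.
\end{lemma}
\begin{proof}
By (\ref{eq:N}), $\chi(\gamma)=\chi(\omega)^r\ne1$. Hence
$\tau=\sum_{x\in F^\ast}\chi(x)\psi_E(x)$ satisfies $\tau\overline\tau=q$. We have
$G_E(\chi)=\xi q^s\tau$, where $\xi=\chi(r)\vartheta(\chi)$ is a root of unity.
The function $\chi\psi_E$ is constant on the orbits of $x\mapsto x^q$, and the
orbits outside $F$ have size $r$. So $\xi q^s\tau\equiv\tau\pmod r$ in the ring
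of algebraic integers. Multiplying by $\overline\tau$ and using
$q\equiv1\pmod r$, we see that $(\xi-1)/r$ is an algebraic integer. All its
conjugates have absolute value at most $2/r<1$, so $\xi=1$.

If $p$ is semi-primitive modulo $d$, then (\ref{eq:basic}) gives
$G_K(\chi)^2=G_K(\chi)G_K(\overline\chi)=\chi(-1)|K|$ for $K=E$ and $K=F$. Thus
$\vartheta(\chi)^2=1$.
\end{proof}

\section{Constructions of strongly regular graphs and skew Hadamard difference sets}
\subsection{General construction}
For a function $\varphi$ and a set $D$, we write
$\varphi(D)=\sum_{x\in D}\varphi(x)$. Let $K$ be a finite field and let
$D\subseteq K^\ast$ have {\it density} $\delta=|D|/|K^\ast|$. We define its
{\it normalized spectrum} by
\[
\Sigma(D)=\left\{\frac{\psi_K(cD)+\delta}{\sqrt{|K|}}\ \Big|\ c\in K^\ast\right\}.
\]
We will show that the constructions do not change this set.

Let $r$, $F$ and $E$ be as in Section~2, and let $k=r^ak_0$ divide $q-1$, where
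$a\ge1$ and $r\nmid k_0$. For $I\subseteq\Z/k\Z$, put
\begin{equation}\label{eq:step}
I'=\{ri+k_0j\mid i\in I,\ 0\le j<r\}\subseteq\Z/rk\Z,\qquad
D=\bigcup_{i\in I}C_i^{(k,q)},\qquad D'=\bigcup_{i\in I'}C_i^{(rk,q^r)}.
\end{equation}
Reduction modulo $r$ recovers $j$ from $ri+k_0j$. So the listed elements of $I'$
are distinct, and $D$ and $D'$ have the same density $\delta$.

\begin{lemma}\label{le:step}
If every nontrivial character $\chi$ of $E^\ast$ with $\chi(D')\ne0$ descends,
then $\Sigma(D')=\Sigma(D)$.
\end{lemma}
\begin{proof}
Let $c=\omega^b$. Exactly one $j\in\{0,\ldots,r-1\}$ makes $b+k_0j$ a multiple of
$r$, say $rb'$. By (\ref{eq:N}), $\gamma^t$ lies in $C_{rt}^{(rk,q^r)}$. So
$\gamma^t\in cD'$ if and only if $t\in b'+I$ modulo $k$. In other words,
\[
cD'\cap F=\gamma^{b'}D.
\]
By orthogonality, the function $1_{cD'}-\delta$ on $E^\ast$ is a linear
combination of the nontrivial characters $\chi$ with $\chi(D')\ne0$. Since
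(\ref{eq:desc}) is linear in $\chi$, it holds for this function, and reads
\[
\psi_E(cD')+\delta=q^s\big(\psi_F(r\gamma^{b'}D)+\delta\big).
\]
Every $b'$ occurs (take $b=rb'$), and $\sqrt{|E|}=q^s\sqrt{|F|}$. The assertion
follows.
\end{proof}

Now let $q_1$ be a power of $p$, let $h\mid q_1-1$, and let $H$ be any subset of
$\Z/h\Z$. We call an odd positive integer $n$ {\it admissible} if, for every prime
$r\mid n$,
\[
r\mid h,\qquad r^2\nmid q_1-1,\qquad\mbox{and $p$ is semi-primitive modulo $h/r$}.
\]
Divisors of admissible integers are admissible. Repeated use of (\ref{eq:quot})
shows that, for admissible $n$, we have $hn\mid q_1^n-1$ and
\begin{equation}\label{eq:quot2}
\frac{q_1^n-1}{hn}\equiv\frac{q_1-1}{h}\pmod{q_1-1}.
\end{equation}
Let $n_r$ be the largest power of the prime $r$ dividing $n$, and define
\[
I_n=\Big\{ni+\sum_{r\mid n}j_r\frac{hn}{rn_r}\ \Big|\ i\in H,\ 0\le j_r<n_r\Big\}
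\subseteq\Z/hn\Z,\qquad D_n=\bigcup_{i\in I_n}C_i^{(hn,q_1^n)},
\]
where the sum is over primes. In particular, $D_1=\bigcup_{i\in H}C_i^{(h,q_1)}$.
We will use the following consequence of the binomial theorem: if every prime
divisor of $t$ divides $M$, then
\begin{equation}\label{eq:power}
x\equiv y\pmod M\quad\Longrightarrow\quad x^t\equiv y^t\pmod{Mt}.
\end{equation}

\begin{theorem}\label{thm:main}
If $n$ is admissible, then $D_n$ and $D_1$ have the same density, and
$\Sigma(D_n)=\Sigma(D_1)$.
\end{theorem}
\begin{proof}
We use induction on $n$. Let $n=rm$ with $r$ prime, and put $q=q_1^m$ and $k=hm$.
As $r$ divides $h$ exactly once, $k=n_rk_0$ with $k_0=hn/(rn_r)$ prime to $r$.
Writing $j_r=rj'+j$ with $0\le j<r$ shows that $I_n=(I_m)'$. Thus $(D_m,D_n)$ is a
pair $(D,D')$ as in (\ref{eq:step}). In particular, the densities agree, and by
induction the listed elements of $I_n$ are distinct. It remains to check the
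hypothesis of Lemma~\ref{le:step}.

Let $\chi\ne1$ and $\chi(D_n)\ne0$. Then $\chi^{rk}=1$, since $D_n$ is a union of
classes of order $rk$. Put $z=\chi(\omega)^{k_0}$. Summation over $j_r$ shows that
$\chi(D_n)$ has the factor $1+z+\cdots+z^{n_r-1}$. Hence $z^{n_r}\ne1$ or $z=1$.

If $z^{n_r}\ne1$, then $\chi^k$ has order $r$. So has $\chi^{q-1}$, because
$r\nmid(q-1)/k$ by (\ref{eq:quot2}). Thus $\chi$ descends by
Theorem~\ref{thm:key}.

If $z=1$, then the order of $\chi$ divides $k_0=(h/r)(n/n_r)$. Here $n/n_r$ is odd
and its prime divisors divide $h/r$. So $p$ is semi-primitive modulo $k_0$ by
(\ref{eq:power}), and $\chi$ descends by Lemma~\ref{le:pure}.
\end{proof}

\subsection{Strongly regular graphs}
Let $\emptyset\ne D\subsetneq K^\ast$. We have $-D=D$ exactly when all
$\psi_K(cD)$, $c\in K^\ast$, are real. These numbers are then the restricted
eigenvalues of $\Cay(K,D)$, and the graph is strongly regular exactly when they
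take two values \cite[Theorem 9.1.2]{BH}. Thus $D$ defines an srg if and only if
$\Sigma(D)$ consists of two real numbers, and Theorem~\ref{thm:main} gives the
following.

\begin{corollary}\label{cor:srg}
For admissible $n$, $\Cay(\F_{q_1^n},D_n)$ is an srg if and only if
$\Cay(\F_{q_1},D_1)$ is.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:M}\,(ii)]
Put $n=k/h$. Since $\phi(k)=n\phi(h)$, the assumption on the index says that
$\ord_k(p)=n\cdot\ord_h(p)$. So $q=q_1^n$, and $q_1$ has order $n$ modulo $k$.
Suppose that $r^2\mid q_1-1$ for some prime $r\mid n$. As $h$ is squarefree,
$q_1\equiv1\pmod{rh}$. Then (\ref{eq:power}) gives $q_1^{n/r}\equiv1\pmod k$, a
contradiction. Hence $n$ is admissible. For $H=\{0\}$ we have
$D_1=C_0^{(h,q_1)}$ and $D_n=D$, so Corollary~\ref{cor:srg} applies.
\end{proof}

\begin{example}
Let $H=\{0\}$. The families of \cite{M} which extend the two sporadic srgs of
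index $6$ correspond to $(q_1,h,n)=(11^7,43,43^j)$ and $(5^{18},133,19^j)$. For a
small example, take $(q_1,h,n)=(8,7,7)$. Then $D_1=\{1\}$ has character values
$\pm1$. So $\Cay(\F_{2^{21}},D_7)$ has the restricted eigenvalues
$2^9(\pm1+\frac17)-\frac17$, namely $585$ and $-439$.
\end{example}

\subsection{Skew Hadamard difference sets}
Let $D\subseteq K^\ast$ have density $\frac12$. By Fourier inversion, $D$ and $-D$
partition $K^\ast$ exactly when $\psi_K(cD)+\overline{\psi_K(cD)}=-1$ for all
$c\in K^\ast$. So the usual character criterion \cite{Ma} takes the following
form: $D$ is a skew Hadamard difference set if and only if
$\Sigma(D)\subseteq\{\pm\frac12\sqrt{-1}\}$, and a Paley type partial difference
set if and only if $\Sigma(D)\subseteq\{\pm\frac12\}$. Theorem~\ref{thm:main} now
gives the following.

\begin{corollary}\label{cor:skew}
For admissible $n$, $D_n$ is a skew Hadamard difference set if and only if $D_1$
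is. The same holds for Paley type partial difference sets.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:M}\,(iii)]
Put $n=k/h=p_1^{e_1-1}$. The odd prime $p$ is semi-primitive modulo $h/p_1=2$. So,
exactly as in the proof of (ii), $q=q_1^n$ and $n$ is admissible. Since
$I_n=\{ni+2j\mid i\in H,\ 0\le j<n\}$, Corollary~\ref{cor:skew} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:M}. In (ii) and (iii), the
conditions $p_j\nmid p-1$ and $\sum_{i\in H}\zeta_{p_1}^i=0$ were not used.

\subsection{Arbitrary index sets}
In \cite{M}, parts (ii) and (iii) are derived from an intermediate result
\cite[Theorem 3.2]{M}. It concerns the sets (\ref{eq:step}) for arbitrary $I$, and
states that $|\Sigma(D)|=2$ implies $|\Sigma(D')|=2$ under three conditions. We
did not need it, but for completeness we show that it also follows, and that its
first two conditions can be dropped. Below, the assumption on the index is part
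of the standing assumption of \cite{M}, and (\ref{eq:third}) is the third
condition, with the sign allowed to depend on $\lambda$.

Only here do we use the Davenport--Hasse lifting formula
\cite[Chapter 11]{IR}: if $[L:K]=r$ is odd and $\lambda$ is a character of
$K^\ast$, then $G_L(\lambda\circ\Norm_{L/K})=G_K(\lambda)^r$.

\begin{theorem}
In {\rm (\ref{eq:step})}, let $q=p^{\ord_k(p)}$, and assume that
$\langle p\rangle$ has the same index modulo $r^ik_0$ for all $i\ge1$. Suppose that
\begin{equation}\label{eq:third}
G_E(\lambda\circ\Norm_{E/F})=\pm q^sG_F(\lambda)
\end{equation}
for every nontrivial character $\lambda$ of $F^\ast$ with $\lambda^{k_0}=1$. Then
$\Sigma(D')=\Sigma(D)$ for every $I$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{le:step}. Let $\chi\ne1$ and $\chi(D')\ne0$. Then $\chi$ has
order $r^bd$ with $b\le a+1$ and $d\mid k_0$. Moreover $b\ne1$, because $\chi(D')$
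has the factor $\sum_{j=0}^{r-1}\chi(\omega)^{k_0j}$.

If $b=0$, then $\chi=\lambda\circ\Norm_{E/F}$ with $\lambda$ of order $d$, and
$\chi$ restricts to $\lambda^r$ on $F^\ast$. By (\ref{eq:third}) and the lifting
formula, both $G_F(\lambda)^{r-1}$ and $G_F(\lambda^r)^{r-1}$ are $\pm q^s$. So
$\vartheta(\chi)=\pm G_F(\lambda)/G_F(\lambda^r)$ is a root of unity, and $\chi$
descends by Lemma~\ref{le:pure}.

Let $b\ge2$, and let $K_i$ be the field generated over $\F_p$ by the $r^ik_0$th
roots of unity. By assumption, $[K_{i+1}:K_i]=r$ for $i\ge1$, so $r^i$ is the exact
power of $r$ dividing $|K_i|-1$. Also $K_a=F$ and $K_{a+1}=E$. For
$b\le i\le a+1$, write $\chi=\chi_i\circ\Norm_{E/K_i}$ with $\chi_i$ of order
$r^bd$. By Theorem~\ref{thm:key}, $\chi_b$ descends to $K_{b-1}$. For $b\le i\le a$
and $x\in K_i^\ast$, (\ref{eq:N}) gives
\[
\chi_{i+1}(x)=\chi_i(x^r)=\chi_i(\Norm_{K_i/K_{i-1}}(x)).
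\]
Hence, by the lifting formula, the $r$th power of the identity
$G_{K_i}(\chi_i)=|K_{i-1}|^s\,\overline{\chi_i}(r)G_{K_{i-1}}(\chi_i)$ is the same
identity for $i+1$. By induction, $\chi=\chi_{a+1}$ descends to $F$.
\end{proof}

\section{Final remarks}\label{sec:final}
We end by describing what is taken from earlier work. The sets $D_n$ are, in the
cases of Theorem~\ref{thm:M}, those of \cite{FX,FMX,GXY,M}. The recursion
(\ref{eq:step}), the vanishing geometric sums, and the choice of $j$ in
Lemma~\ref{le:step} all appear in \cite{M}. So does the idea, used in
Lemma~\ref{le:pure}, of fixing a root of unity by a congruence at $r$.

Theorem~\ref{thm:key} is a twisted form of the Davenport--Hasse product formula.
It is the case of odd degree of the finite field identity behind the Second Main
Lemma of Dwork and Langlands \cite{La}; see also \cite{KL} for identities of this
kind. A recent proof is given by Ueda \cite[Proposition 5.1]{U}. It uses both
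Davenport--Hasse formulas, Stickelberger's congruence, and a congruence between
products of factorials.

The use of an Euler product such as (\ref{eq:euler}) is the classical way to prove
the lifting formula \cite[Chapter 11]{IR}. Wu and Zhu \cite[Theorem 18.92]{WZ} use
a product weighted by power sums of roots to prove the ordinary product formula,
and theirs is the closest argument to ours that we know. An earlier elementary
proof of that formula is due to Otsubo \cite[Appendix A]{O}. In the twisted case
needed here, the method is particularly short because $S_1,\ldots,S_{r-1}$ vanish,
so that the Gauss sum over $E$ is itself a coefficient of the Euler product.

The contribution of this paper is the resulting direct proof of
Theorem~\ref{thm:M}. Writing the identity in the linear form (\ref{eq:desc}), with
the same additive character on both sides, removes the signs and case distinctions
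of \cite{M} and leads to the more general Theorem~\ref{thm:main}.

\end{document}
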